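\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sym}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Strongly 2-connected digraphs and a conjecture of Jonsson}
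\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simplicial complex of directed graphs on $n$ vertices that are not strongly $2$-connected. We show that it is homotopy equivalent to a wedge of $(n-2)\cdot(n-2)!$ spheres of dimension $3n-5$, as conjectured by Jonsson. We furthermore determine the action of the symmetric group on its homology. Up to a sign twist, it is the complement of the Whitehouse representation in the permutation representation on cyclic orders.
\end{abstract}

\maketitle

\section{Introduction}

Vassiliev's approach to the cohomology of spaces of knots leads to the simplicial complexes of graphs on $n$ vertices that are not $k$-connected \cite{V}. For $k=1$ one obtains a wedge of $(n-1)!$ spheres of dimension $n-3$. Babson, Bj\"orner, Linusson, Shareshian and Welker \cite{BBLSW}, and independently Turchin \cite{T}, showed that for $k=2$ one obtains $(n-2)!$ spheres of dimension $2n-5$. The case $k=3$ was solved by Jonsson \cite{J3}, who found $(n-3)(n-2)!/2$ spheres of dimension $2n-4$.

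For directed graphs the answer has been known for $k=1$.

\begin{thm}[Bj\"orner, Welker \cite{BW}]\label{thm:BW}
For $n\geq 2$ the complex of digraphs on $n$ vertices that are not strongly connected is homotopy equivalent to a wedge of $(n-1)!$ spheres of dimension $2n-4$.
\end{thm}

Hultman \cite{H} extended this to the subgraphs of certain other digraphs in place of the complete one. Here we treat the next level of connectivity. A digraph $D$ on $n\geq 3$ vertices is \emph{strongly $2$-connected} if $D-v$ is strongly connected for every vertex $v$. The digraphs on $\{1,\dots,n\}$ that fail this condition, viewed as sets of arcs, form a simplicial complex $\Delta_n$. Our main result confirms the homotopy type that Jonsson conjectured for this complex \cite[Chapter 22]{J}. To our knowledge the conjecture has remained open.

\begin{thm}\label{thm:main}
For every $n\geq 3$ the complex $\Delta_n$ is homotopy equivalent to a wedge of $(n-2)\cdot(n-2)!$ spheres of dimension $3n-5$.
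\end{thm}

The result can be refined so as to include the action of the symmetric group $\sym_n$. Let $\Lie_n$ be the multilinear part of the free Lie algebra on $n$ generators, and let $\Cyc_n$ be the permutation representation on the cyclic orders of $n$ letters. The \emph{Whitehouse representation} \cite{RW} is the representation
\[
\mathsf{Wh}_n=\Ind_{\sym_{n-1}}^{\sym_n}\Lie_{n-1}-\Lie_n
\]
of dimension $(n-2)!$. By \cite{BBLSW} it is the homology of the complex of undirected graphs that are not $2$-connected.

\begin{thm}\label{thm:character}
For every $n\geq 3$ there is an isomorphism of complex representations of $\sym_n$
\[
\left(\sgn\otimes\,\tilde H_{3n-5}(\Delta_n;\C)\right)\oplus \mathsf{Wh}_n\cong \Cyc_n .
\]
\end{thm}

The proof of Theorem \ref{thm:main} explains the two factors in the number of spheres. We fix a root $r$ and describe a digraph by the digraph $G$ on the other vertices, the set $A$ of out-neighbors of $r$, and the set $B$ of in-neighbors of $r$. Strong $2$-connectivity means that $G$ is strongly connected and that each of $A$ and $B$ satisfies a condition depending on $G$. We show that the homology does not change if the condition on $B$ is weakened to $|B|\geq 2$. This yields the factor $n-2$. We also show that only the largest possible $A$ contributes to what remains. This leaves the strongly connected digraphs on $n-1$ vertices, and yields the factor $(n-2)!$.

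Several ingredients have precedents. The reduction to the neighborhood of a root is the strategy of \cite{BBLSW} in the undirected case. The description of strong $2$-connectivity by dominators from and to a root is standard in the algorithmic literature, see \cite{ILS}. We repeatedly filter a complex until a single arc is left to vary. This device is used for rooted acyclic orientations in \cite[Section 4.2]{AWZ}, and in the language of Morse matchings throughout \cite{J}. The main new step is the choice of that arc in Proposition \ref{prop:cancel}, on which both theorems rest. We make no claims about strong $k$-connectivity for $k\geq 3$.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes conventions. The condition on $A$ is treated in section \ref{sec:sources}. Section \ref{sec:main} contains the cancellation argument for $B$ and the proof of Theorem \ref{thm:main}. Theorem \ref{thm:character} is shown in section \ref{sec:character}.

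\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
A digraph on a finite set $V$ is a set of arcs $(u,v)$ with $u,v\in V$ and $u\neq v$. Here $u$ is the tail and $v$ is the head. Opposite arcs may both be present. Paths are directed, do not repeat vertices, and may have length zero. We say that $u$ \emph{reaches} $v$ if there is a path from $u$ to $v$.

We abbreviate ``strongly connected'' to \emph{strong}. A digraph with one vertex is strong. A strong component is a \emph{source component} if no arc enters it, and a \emph{sink component} if no arc leaves it. We write $\cS(V)$ for the family of strong digraphs on $V$. For $|V|\geq 3$ we write $\cT(V)$ for the family of strongly $2$-connected ones. Homology has integer coefficients unless stated otherwise.

\subsection{Complexes of convex families}
A family $\cF$ of subsets of a finite set $E$ is \emph{convex} if $F_1\subset F\subset F_2$ and $F_1,F_2\in\cF$ imply $F\in \cF$. It then defines a chain complex $C(\cF)$, a subquotient of the augmented chain complex of the simplex on $E$. Each $F\in\cF$ gives a generator, which we place in degree $|F|$. The differential is the alternating sum over the deletions of one element, where sets outside $\cF$ count as zero. We write $H(\cF)$ for the homology and call $\cF$ \emph{acyclic} if it vanishes. Since the simplex is contractible, we have equivariantly
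\begin{equation}\label{equ:shift}
H_{k}(\cT(\{1,\dots,n\}))\cong \tilde H_{k-2}(\Delta_n).
\end{equation}
To \emph{toggle} $e\in E$ means to add $e$ to the sets that do not contain it and to remove it from those that do.

\begin{lemma}\label{lem:basic}
Let $\cF$ be a convex family.
\begin{enumerate}
\item If $\cF$ is invariant under toggling some element, then $\cF$ is acyclic.
\item Let $\varphi$ be an order preserving or order reversing map from $\cF$ to a poset. Then the fibers of $\varphi$ are convex. If they are all acyclic, so is $\cF$. If all but one are acyclic, then $\cF$ has the homology of the remaining one. If all have free homology concentrated in the same degree, then so does $\cF$, and the ranks add up.
\item Let $|E|=m\geq 1$. The nonempty subsets of $E$ have homology $\Z$ in degree $1$. The subsets with at least two elements have homology $\Z^{m-1}$ in degree $2$.
\end{enumerate}
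\end{lemma}
\begin{proof}
In (1) the complex is the cone of an isomorphism. In (2) a linear extension of the poset gives a filtration of $C(\cF)$ whose graded pieces are the complexes of the fibers. Statement (3) follows from the contractibility of the simplex.
\end{proof}

When we apply (2) we say that we \emph{filter by} $\varphi$. The complex of a product of families on disjoint ground sets is the tensor product of their complexes.

\subsection{Characters}\label{sec:symfun}
Let $\sigma$ be a permutation of $E$ that preserves $\cF$. For a $\sigma$-invariant set $F$, let $o(F)$ be the number of $\sigma$-orbits in $F$. Then $\sigma$ acts on the generator $F$ by the sign $(-1)^{|F|-o(F)}$, so the Hopf trace formula reads
\[
\chi_\sigma(\cF):=\sum_{F\in\cF,\ \sigma F=F}(-1)^{o(F)}=\sum_k(-1)^k\tr\left(\sigma\mid H_k(\cF)\otimes\C\right).
\]
In particular $\chi_\sigma(\cF)=0$ if $\cF$ is acyclic.

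We encode class functions $f$ on the symmetric groups by the series $\ch f=\sum_n\frac1{n!}\sum_{\sigma\in\sym_n}f(\sigma)p_\sigma$ in the power sums $p_1,p_2,\dots$. Put $\partial=\partial/\partial p_1$. We use the following standard rules, see \cite{BLL}.
\begin{itemize}
\item Restricting from $\sym_n$ to $\sym_{n-1}$ corresponds to $\partial$, and inducing from $\sym_{n-1}$ to $\sym_n$ corresponds to multiplication by $p_1$.
\item Multiplying $f$ by the number $\fix(\sigma)$ of fixed points corresponds to $p_1\partial$.
\item Multiplying $f$ by $-1$ for each cycle of $\sigma$ corresponds to the substitution $p_d\mapsto -p_d$, which we denote by a bar. In degree $n$ this is $(-1)^n$ times the twist by $\sgn$.
\item Consider the sum over all $\sigma$-invariant set partitions, in which an orbit of $\ell$ blocks containing the block $K$ contributes the factor $f(\sigma^\ell|_K)$. Its series is $\exp\left(\sum_d p_d[\ch f]/d\right)$, where brackets denote plethysm. If the blocks also carry an invariant cyclic order, the series is $\Cyc[\ch f]$.
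\end{itemize}
Here $\Cyc$ and $\Lie$ denote the series of the representations $\Cyc_n$ and $\Lie_n$, $n\geq 1$. In terms of Euler's function $\phi$ and the M\"obius function $\mu$ they are
\[
\Cyc=-\sum_{d\geq1}\frac{\phi(d)}d\log(1-p_d),
\qquad
\Lie=-\sum_{d\geq1}\frac{\mu(d)}d\log(1-p_d).
\]

\section{Digraphs with a 2-source}\label{sec:sources}

\begin{defi}
Let $G$ be a digraph on $W$. A nonempty set $A\subset W$ is a \emph{$2$-source} of $G$ if for every $v\in W$, every vertex of $G-v$ is reached in $G-v$ by some vertex of $A\setminus\{v\}$.
\end{defi}

The set $W$ itself is always a $2$-source. Let $\cX(W,A)$ be the family of strong digraphs on $W$ for which $A$ is a $2$-source. Let $\cX(W)$ be the family of all pairs $(G,A)$ with $G\in\cX(W,A)$, where a pair is viewed as the disjoint union of its two sets. Both families are closed under enlargement, hence convex. The second assertion of the next proposition is the homological content of Theorem \ref{thm:BW}, which the same induction recovers.

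\begin{prop}\label{prop:sources}
Let $|W|=m\geq1$ and $\emptyset\neq A\subset W$. If $A\neq W$, then $\cX(W,A)$ is acyclic. The homology of $\cX(W,W)=\cS(W)$ is free of rank $(m-1)!$ and concentrated in degree $2m-2$.
\end{prop}
\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $m\geq2$ and fix $g\in A$. A digraph $G$ on $W$ is determined by $H=G-g$, the set $P$ of out-neighbors of $g$, and the set $Q$ of in-neighbors of $g$. It is strong if and only if $P$ meets every source component of $H$ and $Q$ meets every sink component of $H$. Whether $A$ is a $2$-source does not depend on $Q$, because a path from $A$ through $g$ may as well start at $g$.

Filter by the partition $\{K_1,\dots,K_k\}$ of $W\setminus\{g\}$ into the strong components of $H$. Filter each fiber further by the set $J$ of arcs between different $K_i$. If $J\neq\emptyset$, let $u$ be the tail of an arc in $J$. Then $u$ does not lie in a sink component. So the fiber is invariant under toggling $(u,g)$, and is acyclic.

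Now let $J=\emptyset$, and put $A_i=A\cap K_i$. The $2$-source condition at $v=g$ says that every $A_i$ is nonempty. Assume this, since otherwise the fiber is empty. The conditions at the vertices $v\in K_i$ then say that $A_i\cup(P\cap K_i)$ is a $2$-source of the restriction of $H$ to $K_i$. Hence the fiber is the product of the families
\[
\cF_i=\{(H_i,P_i,Q_i)\ :\ P_i,Q_i\subset K_i\text{ nonempty},\ H_i\in\cX(K_i,A_i\cup P_i)\}.
\]
Filter $\cF_i$ by $P_i\setminus A_i$. If this set is nonempty, the fiber is invariant under toggling the membership of a fixed element of $A_i$ in $P_i$. The fiber over the empty set is the product of $\cX(K_i,A_i)$, the nonempty subsets of $A_i$, and the nonempty subsets of $K_i$. By Lemma \ref{lem:basic}, it follows that
\[
H_d(\cF_i)\cong H_{d-2}(\cX(K_i,A_i)).
\]

If $A\neq W$, then $A_i\neq K_i$ for some $i$. By induction this $\cF_i$ is acyclic, and so is the product. If $A=W$, then by induction the product has free homology of rank $\prod_i(|K_i|-1)!$, concentrated in degree $\sum_i2|K_i|=2m-2$. Summing these ranks over all partitions counts the permutations of $W\setminus\{g\}$ by their cycles, and gives $(m-1)!$.
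\end{proof}

\begin{cor}\label{cor:X}
The homology of $\cX(W)$ is free of rank $(m-1)!$ and concentrated in degree $3m-2$. For every permutation $\sigma$ of $W$ we have $\chi_\sigma(\cX(W))=(-1)^{o(W)}\chi_\sigma(\cS(W))$.
\end{cor}
\begin{proof}
Filter by $A$. Only $A=W$ contributes, and it shifts the degree by $m$.
\end{proof}

\section{The homotopy type of $\Delta_n$}\label{sec:main}

We state the cancellation argument for an arbitrary partition of the vertices. Theorem \ref{thm:main} needs only two blocks. The case of more blocks will be used in section \ref{sec:character}.

\subsection{Robust digraphs}

\begin{defi}
Let $\pi$ be a partition of $V$. A digraph $D$ on $V$ is \emph{$\pi$-robust} if for every $h\in V$, every vertex outside the block of $h$ reaches all vertices of $D-h$ in $D-h$. An \emph{exit} of $D$ is a tail of an arc that joins two different blocks.
\end{defi}

If $\pi$ has at least three blocks, then a $\pi$-robust digraph is strong. Indeed, for any vertex we may take $h$ in either of two other blocks.

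Fix a block $C$ of $\pi$. For $g\in C$ put
\[
Z_D(g)=\{u\in C\ :\ \text{every path in $D$ from $u$ to $V\setminus C$ contains $g$}\}.
\]
This set contains $g$, and it can only shrink when arcs are added to $D$. For $X\subset V$, let $\cN(\pi,C,X)$ be the family of $\pi$-robust digraphs $D$ whose set of exits is $X$ and which satisfy $Z_D(g)\neq\{g\}$ for some $g\in C$. It is convex, being an intersection of three convex families.

\subsection{The cancellation}

\begin{prop}\label{prop:cancel}
Suppose that $\pi$ has at least three blocks, or that $|X\cap C|\geq2$. Then $\cN(\pi,C,X)$ is acyclic.
\end{prop}
\begin{proof}
In a member of the family, every vertex of $C$ reaches $V\setminus C$. Under the first hypothesis this holds because the digraph is strong. Under the second it holds because, by robustness at some $h\notin C$, every vertex of $C$ reaches an exit in $C$.

Filter by the tuple $(Z_D(g))_{g\in C}$, and fix a nonempty fiber. On it we may write $Z(g)$ for $Z_D(g)$. Choose $g$ so that $Z(g)$ is minimal under inclusion among the sets of the tuple with more than one element. Put
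\[
U=Z(g)\setminus\{g\},\qquad O=V\setminus Z(g).
\]

\begin{lemma}\label{lem:facts}
Every $D$ in the fiber has the following properties.
\begin{enumerate}
\item[(a)] No arc goes from $U$ to $O$. Hence every path from $U$ to $O$ contains $g$.
\item[(b)] If $u\in U$ and $h\notin\{u,g\}$, there is a path from $u$ to $g$ inside $Z(g)$ that avoids $h$.
\item[(c)] Every vertex of $V\setminus C$ reaches every vertex of $O$ by a path inside $O$. Moreover, some arc goes from $O$ to $U$.
\item[(d)] At least two vertices of $O$ are tails of arcs into $Z(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every vertex of $O$ has a path to $V\setminus C$ that avoids $g$, and no vertex of $U$ has one.

(b) By (a) it suffices to find a path from $u$ to $V\setminus C$ that does not meet $h$ before it meets $g$. If $h\in O$, any path will do. Let $h\in U$. Then $Z(h)\subset Z(g)$. A path from $h$ to $V\setminus C$ contains $g$, and its part after $g$ avoids $h$, so $g\notin Z(h)$. By minimality $Z(h)=\{h\}$. Thus $u$ has a path to $V\setminus C$ that avoids $h$.

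(c) By robustness at $g$, a vertex of $V\setminus C$ reaches all of $O$ and of $U$ in $D-g$. Now use (a).

(d) By (c) there is at least one such tail $s$. We claim that some vertex $a\in O$ lies outside the block of $s$. If $s\in C$, take any $a\notin C$. If $s\notin C$, take $a$ in a third block, or take $a\in X\cap C$ different from $g$. In the last case $a\notin U$ by (a). By robustness $a$ reaches $g$ in $D-s$, and this gives a second tail.
\end{proof}

Filter the fiber further by the set $J$ of arcs from $O$ to $U$, and fix a nonempty fiber $\cF$ of this second filtration. By (c) we may choose $(s,t)\in J$. Define
\[
e=
\begin{cases}
(g,t)&\text{if $|J|\geq2$ and all arcs of $J$ have head $t$,}\\
(s,g)&\text{otherwise.}
\end{cases}
\]
We show that $\cF$ is invariant under toggling $e$, which finishes the proof. Let $D\in\cF$, and put $D^+=D\cup\{e\}$ and $D^-=D\setminus\{e\}$. Both digraphs have the same set $J$. They also satisfy (a) and (b), since the tail of $e$ is not in $U$. We will use two observations.
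\begin{enumerate}
\item[(i)] If $e=(g,t)$, no path that ends in $O$ uses $e$. Otherwise it would visit $g$ twice, by (a).
\item[(ii)] If $e=(s,g)$, then $D^-$ contains a path $s,t,\dots,g$ with interior in $U$, by (b). We call it the \emph{detour}.
\end{enumerate}

\emph{The exits of $D^+$ and $D^-$ agree.} The arc $(g,t)$ lies inside $C$. The arcs $(s,g)$ and $(s,t)$ have the same tail, and both have their head in $C$.

\emph{The sets $Z_{D^+}(h)$ and $Z_{D^-}(h)$ agree for all $h\in C$.} Consider a path in $D^+$ to $V\setminus C$ that avoids $h$ and uses $e$. We need a path in $D^-$ from the same vertex to $V\setminus C$ that avoids $h$. By (i) we have $e=(s,g)$, and so $h\notin\{s,g\}$. If $h\in O$, replace $e$ by the detour. Let $h\in U$. Since $s\in O$, there is a path in $D$ from $s$ to $V\setminus C$ that avoids $g$. It does not use $e$, and it avoids $U$ by (a). Follow the original path up to $s$, and then this one.

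\emph{Both digraphs are $\pi$-robust.} For $D^+$ this is clear. Hence $D^+\in\cF$, and Lemma \ref{lem:facts} applies to it. For $D^-$, let $h\in V$ and let $a$ lie outside the block of $h$. We may assume that $h$ is not an endpoint of $e$, since otherwise $D^--h=D^+-h$. It then suffices to show that $a$ reaches the head of $e$ in $D^--h$. There are three cases.
\begin{enumerate}
\item $e=(g,t)$. Choose $(s',t)\in J$ with $s'\neq h$. There is a path from $a$ to $s'$ in $D^+-h$, and by (i) it does not use $e$. Hence $a$ reaches $t$ in $D^--h$.
\item $e=(s,g)$ and $h\in O$. Take a path from $a$ to $g$ in $D^+-h$, and replace $e$ by the detour if it occurs.
\item $e=(s,g)$ and $h\in U$. Then $a\notin C$, so by (c) it reaches all of $O$ inside $O$. If some arc of $J$ has a head different from $h$, we continue along this arc and arrive at $g$ by (b). Otherwise all arcs of $J$ have head $t=h$, and the choice of $e$ forces $J=\{(s,t)\}$. By (d) there is then an arc $(s',g)$ with $s'\in O$ and $s'\neq s$. Again $a$ reaches $g$ in $D^--h$.
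\end{enumerate}
Thus $D^+$ and $D^-$ both belong to $\cF$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:proofmain}
Let $V=W\sqcup\{r\}$ with $|W|=m=n-1\geq2$, and let $\pi=\{W,\{r\}\}$. Write a digraph $D$ on $V$ as a triple $(G,A,B)$, where $G=D-r$, and $A$ and $B$ are the sets of out-neighbors and in-neighbors of $r$. Robustness at $h=r$ says that $G$ is strong. Robustness at all $h\in W$ says that $A$ is a $2$-source of $G$. Hence $D$ is $\pi$-robust if and only if $(G,A)\in\cX(W)$. In that case its set of exits is $B\cup\{r\}$.

For $g\in W$, the digraph $D-g$ is strong if and only if in $D-g$ the root reaches every vertex and every vertex reaches the root. Take $C=W$. Then the second condition says that $Z_D(g)=\{g\}$. So $D$ is strongly $2$-connected if and only if it is $\pi$-robust and $Z_D(g)=\{g\}$ for all $g\in W$. This forces $|B|\geq2$. Therefore $\cT(V)$ is contained in the family
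\[
\cY=\cX(W)\times\{B\subset W\ :\ |B|\geq2\},
\]
and there is a short exact sequence of complexes
\[
0\to C(\cY\setminus\cT(V))\to C(\cY)\to C(\cT(V))\to0 .
\]
Filter $\cY\setminus\cT(V)$ by $B$. The fibers are the families $\cN(\pi,W,B\cup\{r\})$ with $|B|\geq2$, which are acyclic by Proposition \ref{prop:cancel}. We obtain an isomorphism
\begin{equation}\label{equ:mainiso}
H(\cT(V))\cong H(\cY),
\end{equation}
equivariant under the permutations of $W$. By Corollary \ref{cor:X} and Lemma \ref{lem:basic}(3), the right-hand side is free of rank $(m-1)!\cdot(m-1)$ and concentrated in degree $(3m-2)+2=3n-3$. By \eqref{equ:shift}, the reduced homology of $\Delta_n$ is free of rank $(n-2)\cdot(n-2)!$ and concentrated in degree $3n-5$.

Finally, every vertex of a strongly $2$-connected digraph has at least two out-neighbors. So every set of fewer than $2n$ arcs is a face of $\Delta_n$. In particular $\Delta_n$ contains the full $2$-skeleton of the simplex and is simply connected. By the theorems of Hurewicz and Whitehead it is homotopy equivalent to a wedge of spheres as claimed.\hfill\qed

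\section{The action of the symmetric group}\label{sec:character}

Let $S$, $X$ and $T$ be the series of the class functions $\chi_\sigma(\cS(V))$, $\chi_\sigma(\cX(V))$ and $\chi_\sigma(\cT(V))$. The first two start in degree $1$ and the third in degree $3$. The isomorphism \eqref{equ:mainiso} only describes permutations with a fixed point. We will obtain the remaining information by computing $X$ in two ways.

\subsection{Strong digraphs and permutations with a fixed point}

\begin{lemma}\label{lem:X}
We have $X=\overline{\Lie}$ and $\partial T=(p_1\partial-1)X$.
\end{lemma}
\begin{proof}
We first show $S=\Lie$ by the classical inclusion-exclusion over source components, cf.\ \cite{R}. Let $\sigma$ be a permutation of $V\neq\emptyset$. Sum $(-1)^{o(G)+o(\mathcal K)}$ over all invariant digraphs $G$ on $V$ and all invariant sets $\mathcal K$ of source components of $G$. For fixed $G$ the sum over $\mathcal K$ vanishes, so the total is zero.

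On the other hand, fix $\mathcal K$ and the arcs inside its members. The remaining arcs form an arbitrary invariant set of arcs with heads outside $\bigcup\mathcal K$. The sum over these sets vanishes unless $\bigcup\mathcal K=V$ or $|V|=1$. Thus
\[
\exp\Big(-\sum_{d\geq1}p_d[S]/d\Big)=1-p_1,
\]
and M\"obius inversion gives $S=\Lie$. By Corollary \ref{cor:X} we have $X=\overline S=\overline{\Lie}$.

The family of subsets of $W$ with at least two elements has $\chi_\sigma=\fix(\sigma)-1$. So the second formula follows from \eqref{equ:mainiso}. Both of its sides vanish in degrees below $2$.
\end{proof}

\subsection{Single-entry sets}
Let $G$ be a strong digraph on $V$, with $|V|\geq2$. A nonempty proper subset $U\subset V$ is a \emph{single-entry set} if all arcs entering $U$ have the same tail. For example, every set $V\setminus\{v\}$ is one. The vertices of $G-v$ that are not reached by a given set form a single-entry set, if there are any. Hence $A$ is a $2$-source if and only if it meets every single-entry set, or equivalently every minimal one.

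\begin{lemma}\label{lem:types}
Two distinct minimal single-entry sets are disjoint or have union $V$. Moreover, exactly one of the following holds.
\begin{enumerate}
\item[(I)] The minimal single-entry sets are pairwise disjoint and do not cover $V$.
\item[(II)] They form a partition of $V$.
\item[(III)] Their complements form a partition of $V$ with at least three blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U\neq U'$ be minimal single-entry sets that intersect, entered from $v$ and $v'$ respectively. Every arc entering $U\cap U'$ has tail $v$ or $v'$. By minimality both tails occur, and $v\neq v'$. Since $v$ sends an arc to $U'$ and differs from $v'$, it lies in $U'$. Likewise $v'\in U$. Hence no arc enters $U\cup U'$, and so $U\cup U'=V$.

A third minimal set cannot be disjoint from $U$, because it would then be contained in $U'$. Repeating this argument shows that if two minimal sets intersect, then any two do. In that case the complements are pairwise disjoint. They cover $V$, because each $V\setminus\{v\}$ contains a minimal set. There are at least three of them, since otherwise $U\cap U'=\emptyset$.
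\end{proof}

For a permutation $\sigma$ of $V$ we have
\begin{equation}\label{equ:kappa}
\chi_\sigma(\cX(V))=\sum_{G\in\cS(V),\ \sigma G=G}(-1)^{o(G)}\kappa(G),
\qquad
\kappa(G)=\sum_A(-1)^{o(A)},
\end{equation}
where $A$ runs over the invariant $2$-sources of $G$. We evaluate this sum type by type.

\begin{prop}\label{prop:second}
With $Q=p_1/(1+p_1)$ we have
\[
X+p_1=\left(\Cyc[Q]-Q\right)+(p_1\partial-1)T .
\]
\end{prop}
\begin{proof}
The left-hand side is the part of $X$ of degree at least $2$.

\emph{Type} (I). The uncovered vertices contain a $\sigma$-orbit. Adding this orbit to $A$, or removing it, is a sign reversing involution. So $\kappa(G)=0$.

\emph{Type} (II). We claim that these digraphs correspond bijectively to the following data:
\begin{itemize}
\item a cyclically ordered partition $(U_1,\dots,U_k)$ of $V$ with $k\geq2$;
\item for each $i$, a pair $(H_i,A_i)\in\cX(U_i)$ and a vertex $x_i\in U_i$.
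\end{itemize}
The digraph consists of the $H_i$ and of all arcs from $x_{i-1}$ to $A_i$, with indices modulo $k$.

Let $G$ be of type (II). Each minimal single-entry set is entered from just one other, and $G$ is strong. So these sets are arranged in a cycle $U_1,\dots,U_k$. Let $x_{i-1}$ be the tail and $A_i$ the set of heads of the arcs entering $U_i$, and let $H_i$ be the restriction of $G$ to $U_i$. A source component of $H_i$ is a single-entry set of $G$, so $H_i$ is strong by minimality. A single-entry set of $H_i$ that misses $A_i$ would also contradict minimality. So $A_i$ is a $2$-source of $H_i$.

Conversely, such data define a strong digraph $G$ in which each $U_i$ is a single-entry set. A nonempty proper subset of $U_i$ receives an arc from inside $U_i$. If it were a single-entry set of $G$, it would therefore be a single-entry set of $H_i$ that misses $A_i$. Hence $U_i$ is minimal. Any further minimal set would meet some $U_i$, and would then contain $U_{i+1}$ by Lemma \ref{lem:types}. So there is none, and the claim follows.

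In this type $\kappa(G)$ is a product of one factor $-1$ for each orbit of blocks. Including this sign, the data on one block have the series $-p_1\partial X$, which equals $Q$ by Lemma \ref{lem:X}. Since $k\geq2$, type (II) contributes $\Cyc[Q]-Q$.

\emph{Type} (III). For a partition $\pi$ with at least three blocks, let $\cG_\pi$ be the convex family of $\pi$-robust digraphs with exactly one exit in each block. We claim that its members are exactly the strong digraphs whose minimal single-entry sets are the complements of the blocks of $\pi$.

Let $G$ be a digraph of the latter kind. Clearly each block has exactly one exit. Suppose that a vertex $a\neq h$ does not reach all of $G-h$. The vertices it does not reach form a single-entry set, which contains the complement of some block. Since this set contains neither $a$ nor $h$, both lie in that block. Thus $G$ is $\pi$-robust.

Conversely, let $G\in\cG_\pi$. Then $G$ is strong, and the complement of each block is a single-entry set. Let $U$ be any single-entry set, entered from $h$. By robustness at $h$, it contains the complement of the block of $h$. This proves the claim.

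For $G\in\cG_\pi$ the $2$-sources are the sets that are not contained in one block. If $G$ is $\sigma$-invariant, then so is $\pi$, and $\kappa(G)=f_\pi-1$, where $f_\pi$ is the number of blocks preserved by $\sigma$. Hence type (III) contributes
\[
\sum_{\pi\ \mathrm{invariant}}(f_\pi-1)\,\chi_\sigma(\cG_\pi)
\]
to \eqref{equ:kappa}. Suppose that $\pi$ has a block $C$ with $|C|\geq2$. If $g$ is the exit of $G\in\cG_\pi$ in $C$, then $Z_G(g)=C\neq\{g\}$. So when we filter $\cG_\pi$ by the set of exits, the nonempty fibers are families as in Proposition \ref{prop:cancel}. Hence $\cG_\pi$ is acyclic and does not contribute. Only the partition into singletons remains, and for it $\cG_\pi=\cT(V)$. Thus type (III) contributes $(p_1\partial-1)T$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:character}}
Since $1-Q=(1+p_1)^{-1}$, we have $\Cyc[Q]=-\overline{\Cyc}$. Lemma \ref{lem:X} and Proposition \ref{prop:second} therefore give
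\[
\partial T=-Q-\overline{\Lie},
\qquad
(p_1\partial-1)T=\overline{\Lie}+p_1+\overline{\Cyc}+Q .
\]
Multiply the first equation by $p_1$ and subtract the second. Using $(1+p_1)Q=p_1$ we find
\[
T=-(1+p_1)\overline{\Lie}-\overline{\Cyc}-2p_1
=-\overline{\left(\Cyc+\Lie-p_1\Lie-2p_1\right)} .
\]
In degree $n\geq3$ the right-hand side is the series of $(-1)^{n+1}\sgn\otimes(\Cyc_n-\mathsf{Wh}_n)$. By Theorem \ref{thm:main} and \eqref{equ:shift}, the left-hand side is the series of $(-1)^{3n-3}\tilde H_{3n-5}(\Delta_n;\C)$. The two signs agree, and the theorem follows.\hfill\qed

\begin{rem}
The smallest cases can be checked by hand. For $n=3$ only the complete digraph is strongly $2$-connected. So $\Delta_3$ is the boundary of a $5$-simplex, and its homology is the sign representation.

For $n=4$ a digraph is strongly $2$-connected if and only if all in-degrees and out-degrees are at least $2$. There are $1$, $12$, $42$, $44$ and $9$ such digraphs with $12$, $11$, $10$, $9$ and $8$ arcs respectively. The Euler characteristic of $\cT(V)$ is thus $-4$, in agreement with four spheres of dimension $7$. By Theorem \ref{thm:character}, the homology is the sum of the sign representation and the standard representation of $\sym_4$.
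\end{rem}

\end{document}
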